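\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sn}{sn}
\newcommand{\Ot}{\widetilde{\mathrm O}}
\newcommand{\SOt}{\widetilde{\mathrm{SO}}}
\newcommand{\ab}{^{\mathrm{ab}}}

\begin{document}

\title{Abelianisation of stable orthogonal groups by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gritsenko, Hulek and Sankaran proved that $\SOt^+(L)$ is
perfect, and that $\Ot^+(L)$ has abelianisation of order~$2$, for every
even lattice $L$ with two hyperbolic planes, $2$-rank at least~$6$ and
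$3$-rank at least~$5$. We give a short proof from first principles. It
does not use Kneser's generation theorem, strong approximation or the
congruence subgroup property.
\end{abstract}

\noindent The stable orthogonal group $\Ot^+(L)$ of an even lattice is
the modular group in several moduli problems, notably that of polarised
K3 surfaces. Its abelianisation determines which characters a modular
form can have. For most of the lattices that arise, the main theorem
of~\cite{GHS} says that the determinant is the only non-trivial
character. The purpose of this note is to prove that theorem, in full,
using no arithmetic beyond the Euclidean algorithm.
\smallskip

\noindent\emph{Notation.} Lattices are non-degenerate and even, with
bilinear form $(\cdot\,,\cdot)$ and quadratic form $q(v)=\frac12(v,v)$.
The dual of $L$ is $L^\vee$, and $\sigma_v$ is the reflection in a
non-isotropic vector $v$. An isometry of an orthogonal summand is
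extended by the identity on the complement. The abelianisation $G\ab$ of
a group $G$ is written additively.
\medskip

Before~\cite{GHS}, Kondo~\cite{Ko} had bounded the abelianisation for
the polarised K3 lattices, and Gritsenko and Hulek~\cite{GH} had computed
it for the paramodular groups. Vaserstein~\cite{Va} had treated the group
generated by transvections, under a rank condition at every odd prime.

The proof in~\cite{GHS} has two halves. The first shows that Eichler
transvections generate $\SOt^+(L)$, and rests on Kneser's theorem on
generation by reflections~\cite{Kn1}. The second writes each transvection
as a product of commutators $p$-adically, and returns to $\ZZ$ by strong
approximation and the congruence subgroup property~\cite{Kn2}. Recent
generation theorems that dispense with Kneser's rank conditions, due to
Li, Yu and Zhang and to Chen and Li, also pass through congruence
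subgroups: see \cite[\S 2.2]{CL}.

We replace the first half by Gaussian elimination on a basis of the dual
lattice. A single step of the elimination is the usual proof of Eichler's
criterion (\cite[\S 10]{Ei}, \cite[Lemma~4.4]{FH},
\cite[Proposition~3.3]{GHS}). That this step can move one dual vector
while fixing several others appears in work of Ludwig on special cycles
\cite[Lemma~2.5]{Lu}, which builds on a result for pairs of vectors cited
there. Our observation is that, for $L=2U\oplus L_0$, the step can be
repeated through a whole basis of $L_0^\vee$, so that only an isometry of
$2U$ remains. For the second half we take the commutator relations that
\cite[\S 4.1]{GHS} uses at the primes $2$ and $3$ and read them over
$\ZZ$. Combined with the relation of order $12$ in $\SL_2(\ZZ)\ab$, they
make localisation unnecessary.

Section~\ref{sec:groups} contains the definitions and statements.
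Section~\ref{sec:elimination} carries out the elimination. In
Section~\ref{sec:characters} we deduce the main theorem, and then show
that its rank conditions cannot be weakened. The results cited above
serve only as attribution: none of them is used in the proofs.

\section{Stable orthogonal groups}\label{sec:groups}

The \emph{stable orthogonal group} of $L$ is
$$
\Ot(L)=\{g\in\Orth(L)\mid gv-v\in L\ \text{ for all }v\in L^\vee\}.
$$
The real spinor norm is the homomorphism
$\sn\colon\Orth(L\otimes\RR)\to\{\pm1\}$ that takes $\sigma_v$ to the
sign of $-q(v)$. Its kernel in $\Ot(L)$ is $\Ot^+(L)$, and the kernel of
$\det$ in $\Ot^+(L)$ is $\SOt^+(L)$. For a prime $p$, the number
$\rank_p(L)$ is the largest rank of a sublattice of determinant prime
to~$p$.

A \emph{hyperbolic plane} is a lattice $U=\ZZ e\oplus\ZZ f$ with
$q(e)=q(f)=0$ and $(e,f)=1$. To say that $L$ contains two hyperbolic
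planes means that it has a sublattice isometric to $2U=U\oplus U$.

\begin{theorem}[{\cite[Theorem~1.7]{GHS}}]\label{main}
Suppose that the even lattice $L$ contains two hyperbolic planes, and
that $\rank_2(L)\ge6$ and $\rank_3(L)\ge5$. Then
$$
\SOt^+(L)\ab=0\qquad\text{and}\qquad \Ot^+(L)\ab\cong\ZZ/2\ZZ.
$$
\end{theorem}

A unimodular sublattice is an orthogonal summand, so from now on we fix
orthogonal decompositions
$$
L=U\oplus L_1,\qquad L_1=U_1\oplus L_0,
$$
where $U$ and $U_1$ are hyperbolic planes with standard bases $e,f$ and
$e_1,f_1$. Note that $L^\vee=U\oplus U_1\oplus L_0^\vee$.

If $c,a\in L\otimes\QQ$ satisfy $q(c)=(c,a)=0$, the \emph{Eichler
transvection} $t(c,a)$ is the linear map
\begin{equation}\label{def}
t(c,a)v=v+(c,v)a-\bigl((a,v)+q(a)(c,v)\bigr)c.
\end{equation}
Let $E$ be the group generated by the $t(e,a)$ and $t(f,a)$ with
$a\in L_1$.

\begin{theorem}\label{gen}
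For every even lattice $L=U\oplus U_1\oplus L_0$ we have
$$
\Ot(L)=E\cdot\Orth(U_1)\qquad\text{and}\qquad \SOt^+(L)=E.
$$
\end{theorem}

The second equality is derived from Kneser's theorem in
\cite[Proposition~3.4]{GHS}, under the rank conditions of
Theorem~\ref{main}. Here no rank conditions are needed.

\section{Transvections and elimination}\label{sec:elimination}

The first two subsections recall standard facts, with proofs (compare
\cite[\S 3]{Ei} and \cite[\S 3]{GHS}).

\subsection{Identities for transvections}

\begin{lemma}\label{basic}
The map $t(c,a)$ is an isometry fixing $c$. For $a,b\perp c$ and any
isometry $\gamma$,
\begin{equation}\label{rules}
t(c,a)t(c,b)=t(c,a+b),\qquad
\gamma\, t(c,a)\gamma^{-1}=t(\gamma c,\gamma a).
\end{equation}
If $c,a\in L$ then $t(c,a)\in\SOt^+(L)$. In particular
$E\subseteq\SOt^+(L)$.
\end{lemma}

\begin{proof}
Put $\alpha=(a,v)$ and $\lambda=(c,v)$. Then
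$$
q\bigl(t(c,a)v\bigr)=q(v)+\lambda\alpha+\lambda^2q(a)
-\bigl(\alpha+\lambda q(a)\bigr)\lambda=q(v).
$$
The first rule in~\eqref{rules} follows by applying $t(c,a)$ to the
formula for $t(c,b)v$, using $t(c,a)c=c$, $t(c,a)b=b-(a,b)c$ and
$q(a+b)=q(a)+(a,b)+q(b)$. The second is clear from~\eqref{def}.

If $c,a\in L$ and $v\in L^\vee$, then $\alpha$, $\lambda$ and $q(a)$ are
integers, so $t(c,\pm a)v-v\in L$. Hence $t(c,a)\in\Ot(L)$. Both $\det$
and $\sn$ take the value $1$ on the square $t(c,a)=t(c,a/2)^2$.
\end{proof}

\subsection{The lattice $U\oplus U_1$}

Identify $U\oplus U_1$ with the integral $2\times2$ matrices by
$$
xe+yf+x_1e_1+y_1f_1\ \longleftrightarrow\
X=\begin{pmatrix}x_1&x\\-y&y_1\end{pmatrix}.
$$
Then $q=\det$, and $U_1$ consists of the diagonal matrices. The group
$\SL_2(\ZZ)$ is generated by
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$R=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
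By~\eqref{def}, the transvections
$$
t(e,e_1),\qquad t(f,f_1),\qquad t(e,f_1),\qquad t(f,e_1)
$$
fix $L_0$ pointwise and send $X$ to $T^{-1}X$, $R^{-1}X$, $XT^{-1}$ and
$XR^{-1}$ respectively. So the subgroup $E_0\subseteq E$ that they
generate is the image of $\SL_2(\ZZ)\times\SL_2(\ZZ)$ acting by
$X\mapsto BXA^{-1}$.

\begin{lemma}\label{planes}
\begin{itemize}
\item[\rm(i)] Every vector of $L^\vee$ is $E_0$-equivalent to a vector
orthogonal to~$U$.
\item[\rm(ii)] Every primitive isotropic vector of $U\oplus U_1$ is
$E_0$-equivalent to~$e$.
\item[\rm(iii)] The group $E_0\ab$ is annihilated by $12$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The component in $U\oplus U_1$ is an integral matrix, and the
Euclidean algorithm diagonalises it by elementary row and column
operations.

(ii) A primitive matrix of determinant $0$ is a primitive column times a
primitive row, and $\SL_2(\ZZ)$ is transitive on primitive vectors
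of~$\ZZ^2$.

(iii) The generators $T$ and $R$ are conjugate in $\SL_2(\ZZ)$ and
satisfy $(TR)^6=1$, so $12$ annihilates $\SL_2(\ZZ)\ab$.
\end{proof}

\subsection{Proof of Theorem~\ref{gen}}

Let $g\in\Ot(L)$. We multiply $g$ on the left by elements of $E$ until it
lies in $\Orth(U_1)$, and we keep the name $g$ for each product. By
Lemma~\ref{basic} these products remain in $\Ot(L)$.

Choose a basis $u_1,\dots,u_n$ of $L_0$, and let
$w_1,\dots,w_n\in L_0^\vee$ be the dual basis. Suppose that $g$ fixes
$w_i$ for all $i<k$. We shall make it fix $w_k$ as well. The group $E_0$
fixes every $w_i$, so by Lemma~\ref{planes}(i) we may assume that
$v=gw_k$ is orthogonal to~$U$. Put
$$
a=\text{the $L_1$-component of }gu_k,\qquad b=v-w_k.
$$
Then $b\in L$, because $g$ is stable, and $b\perp U$. So $a$ and $b$ both
lie in $L_1$. Since $v$ and the $w_i$ are orthogonal to $U$, we have
$(a,v)=(gu_k,gw_k)=1$, and for $i<k$
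$$
(a,w_i)=(gu_k,gw_i)=0,\qquad (b,w_i)=(gw_k,gw_i)-(w_k,w_i)=0.
$$
Also $(u_k,w_i)=0$ for $i<k$. Thus the three elements $t(e,a)$, $t(f,b)$
and $t(e,-u_k)$ of $E$ all fix $w_1,\dots,w_{k-1}$. Moreover
$$
v\ \xmapsto{\ t(e,a)\ }\ v-e\ \xmapsto{\ t(f,b)\ }\ w_k-e\
\xmapsto{\ t(e,-u_k)\ }\ w_k .
$$
The outer arrows are immediate from~\eqref{def}. For the middle one,
$$
t(f,b)(v-e)=v-e-b+\bigl(q(b)-(b,v)\bigr)f,
$$
and $q(b)-(b,v)=q(v-b)-q(v)=q(w_k)-q(gw_k)=0$. So
$t(e,-u_k)\,t(f,b)\,t(e,a)\,g$ fixes $w_1,\dots,w_k$.

After $n$ such steps $g$ fixes $L_0$ pointwise, and so it is an isometry
of $U\oplus U_1$. We finish as in \cite[5.2]{Wa}. By
Lemma~\ref{planes}(ii) we may assume that $ge=e$. Then $(gf,e)=1$ and
$q(gf)=0$, which force
$$
gf=f+d-q(d)e=t(e,d)f\qquad\text{for some }d\in U_1.
$$
Now $t(e,-d)g$ fixes $U$ and $L_0$ pointwise, so it belongs to
$\Orth(U_1)$. As $\Orth(U_1)\subseteq\Ot(L)$, this proves that
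$\Ot(L)=E\cdot\Orth(U_1)$.

Finally, the only primitive isotropic vectors of $U_1$ are $\pm e_1$ and
$\pm f_1$. So $\Orth(U_1)$ has order $4$ and is generated by
$\sigma_{e_1-f_1}$ and $\sigma_{e_1+f_1}$. On these $(\det,\sn)$ takes
the values $(-1,1)$ and $(-1,-1)$. Hence $(\det,\sn)$ is injective on
$\Orth(U_1)$. It is trivial on $E$, so its kernel $\SOt^+(L)$ is equal
to~$E$.\qed

\section{Characters}\label{sec:characters}

Let $N\ge0$ be the greatest common divisor of the numbers $(u,v)$ with
$u,v\in L_0$.

\subsection{Proof of Theorem~\ref{main}}

\begin{proposition}\label{bound}
The group $\SOt^+(L)\ab$ is annihilated by $\gcd(12,N)$.
\end{proposition}

\begin{proof}
Let $c$ be $e$ or $f$, and for $a\in L_1$ let $\phi(a)$ be the class of
$t(c,a)$ in $\SOt^+(L)\ab$. By Theorem~\ref{gen} it is enough to show
that $\gcd(12,N)$ annihilates every $\phi(a)$. The map $\phi$ is additive
by~\eqref{rules}.

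For $u\in L_0$ the transvection $\gamma=t(e_1,u)$ lies in $\SOt^+(L)$,
fixes $c$ and preserves $L_1$. So $\phi(\gamma a)=\phi(a)$, again
by~\eqref{rules}. We apply this to $a=v\in L_0$ and to $a=f_1$. Since
$\gamma v=v-(u,v)e_1$ and $\gamma f_1=f_1+u-q(u)e_1$, we obtain
\begin{equation}\label{relations}
(u,v)\,\phi(e_1)=0,\qquad \phi(u)=q(u)\,\phi(e_1).
\end{equation}
The first relation gives $N\phi(e_1)=0$, and $12\phi(e_1)=0$ by
Lemma~\ref{planes}(iii). So $\gcd(12,N)$ annihilates $\phi(e_1)$. With
$t(f_1,u)$ in place of $t(e_1,u)$ we get the same for $\phi(f_1)$, and
the second relation gives it for all $\phi(u)$ with $u\in L_0$.
\end{proof}

If a prime $p$ divides $N$, the bilinear form on $L/pL$ has rank $4$, and
so $\rank_p(L)=4$. Under the hypotheses of Theorem~\ref{main}, therefore,
neither $2$ nor $3$ divides $N$, and Proposition~\ref{bound} shows that
$\SOt^+(L)$ is perfect.

It follows that the commutator subgroup of $\Ot^+(L)$ contains
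$\SOt^+(L)$. The latter is the kernel of
$\det\colon\Ot^+(L)\to\{\pm1\}$, and this map is onto because
$\sigma_{e_1-f_1}\in\Ot^+(L)$. Hence $\Ot^+(L)\ab\cong\ZZ/2\ZZ$.\qed

\subsection{The rank conditions}

The proof of the main theorem is now complete. Examples~1.4 and~1.5
of~\cite{GHS} show that each rank condition matters for some lattices.
Because Theorem~\ref{gen} holds without these conditions, we can see that
they matter for all of them.

\begin{proposition}
If $L$ contains two hyperbolic planes and $\SOt^+(L)$ is perfect, then
$\rank_2(L)\ge6$ and $\rank_3(L)\ge5$.
\end{proposition}

\begin{proof}
If $2\nmid N$, some $(u,v)$ with $u,v\in L_0$ is odd, and
$U\oplus U_1\oplus(\ZZ u+\ZZ v)$ has rank $6$ and odd determinant. If
$3\nmid N$, some $q(u)$ with $u\in L_0$ is prime to $3$, and
$U\oplus U_1\oplus\ZZ u$ has rank $5$ and determinant prime to $3$. So it
suffices to show that $E$ is not perfect if $N$ is divisible by
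$p\in\{2,3\}$.

In that case the image of $L_0$ is the radical of the bilinear form on
$L/pL$. Thus $E$ acts on $W=L/(L_0+pL)\cong\FF_p^4$, preserving a
non-degenerate form. The group $E$ is generated by $E_0$ together with
the $t(c,u)$ for $c\in\{e,f\}$ and $u\in L_0$, and $t(c,u)$ acts on $W$
by $v\mapsto v-q(u)(c,v)c$.

Suppose that $p\mid q(u)$ for all $u\in L_0$, as is automatic for $p=3$.
Then the image of $E$ is the image of $E_0$, which is a non-trivial
quotient of the soluble group $\SL_2(\FF_p)\times\SL_2(\FF_p)$. So $E$ is
not perfect. Otherwise $p=2$ and some $t(e,u)$ acts on $W$ as a
symplectic transvection. The classical isomorphism
$\Sp_4(\FF_2)\cong S_6$ takes symplectic transvections to transpositions,
so the sign of a permutation defines a non-trivial character of~$E$.
\end{proof}

\end{document}
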